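\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem \ref{thm:main}}
\newtheorem*{thmB}{Theorem \ref{thm:groups}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\Hil}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fM}{\mathfrak M}
\newcommand{\hB}{\widehat{\mathcal B}}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\CS}{/\!\!/}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title{Discreteness of Full Subsystems in Three or More Spacetime Dimensions}
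\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An inclusion of quantum field theories is described by a compact hypergroup of generalized symmetries, provided that the associated subfactor is discrete. Discreteness can fail in two dimensions. In higher dimensions it is usually secured by postulating the absence of infinite statistics.

We show that the postulate is not needed. Let $\A\subset\B$ be local nets on Minkowski space of dimension $d\geq3$, with the Bisognano--Wichmann property. The inclusion is irreducible and discrete if and only if the representation of the Poincar\'e group belongs to the von Neumann algebra generated by $\A$. In this case $\A=\F^G$ and $\B=\F^H$ for a local net $\F$ and compact groups $H\subset G$, and the hypergroup is the double coset space $G\CS H$. We assume no mass gap, conformal symmetry, stress-energy tensor or split property, and nothing about the superselection sectors of either net.
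\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An inclusion $\A\subset\B$ of quantum field theories gives rise to subfactors, typically of infinite index. One would like to recover $\A$ from $\B$ as the fixed points under some kind of symmetry. Bischoff, Del Vecchio and Giorgetti achieved this for irreducible local \emph{discrete} subfactors \cite{BDG21}. They showed that the extreme unital completely positive maps of the larger factor which fix the smaller one form a compact hypergroup, whose fixed points are the smaller factor. A Galois correspondence followed in \cite{BDG22,BDG23}. For recent developments in the finite index and discrete settings see \cite{GR26,CGG26,Xu26}.

Discreteness, in the sense of Izumi, Longo and Popa \cite{ILP98}, says that the vacuum Hilbert space of $\B$ decomposes into $\A$-sectors of finite dimension. As stressed in \cite{BDG21}, it is an extra hypothesis. It fails for the Virasoro subnet of familiar chiral models \cite{Re94,Ca03}. On four-dimensional Minkowski space, the results describing subsystems by compact groups \cite{CDR01,CC01,CC05} all start from restrictions on the superselection structure, such as the absence of sectors with infinite statistics. Finite statistics is a theorem for sectors with an isolated mass shell \cite{BF82}, but that argument does not reach massless theories.

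In this paper we determine exactly when an inclusion in dimension $d\geq3$ is irreducible and discrete. We call $\A$ \emph{full} if the unitaries implementing the Poincar\'e group lie in the von Neumann algebra generated by $\A$. This is the analogue of the requirement that two chiral theories share their stress-energy tensor. Our standing assumptions on nets are listed in Section \ref{sec:nets}.

\begin{thmA}
Let $\A\subset\B$ be an inclusion of local nets in dimension $d\geq3$, and let $W$ be a wedge. The following are equivalent:
\begin{enumerate}
\item $\A$ is full;
\item $\A(W)\subset\B(W)$ is an irreducible discrete subfactor;
\item the representation of $\A$ on the vacuum Hilbert space of $\B$ is a direct sum of irreducible DHR representations with finite statistics, each with finite multiplicity.
\end{enumerate}
\end{thmA}

Together with the Doplicher--Roberts theorem, this classifies the full subsystems of an arbitrary theory.

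\begin{thmB}
Let $\A\subset\B$ be full and $d\geq3$. There are a local net $\F$, a compact metrizable group $G$ of internal symmetries of $\F$ and a closed subgroup $H\subset G$ such that $\A\subset\B$ is isomorphic to $\F^G\subset\F^H$. The hypergroup of $\A(W)\subset\B(W)$ is $G\CS H$.
\end{thmB}

The substance of the paper is the implication (1)$\Rightarrow$(2). We move a charged state away from $W$ along a light ray, restrict it to the Jones extension of $\A(W)\subset\B(W)$, and take its representative $\zeta_b$ in the natural cone. Here $b$ is the distance travelled. An inequality of Beurling--Deny type bounds the null energies of $\zeta_b$ by those of any other vector inducing the same state. Fullness allows us to extract the null energy $P_+$ by operations spacelike to the wedge, so $P_+$ tends to zero on $\zeta_b$. We deduce the same for the generator which bends the edge of $W$ into a parabola. That generator dominates the square of a transverse position operator. The square of the conjugate momentum is dominated by the other null energy $P_-$, which stays small. By the uncertainty principle, $\zeta_b$ must have a translation invariant component, and such a component yields a sector of finite index.

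Several of these ideas have precedents. Weights were used to study sectors of infinite dimension in \cite{BCL98}. Deformations of a wedge along its horizon were analysed by Casini, Test\'e and Torroba \cite{CTT17}, who related them to unitarity bounds in \cite{CTT21}. The minimization of null energy over purifications is central in \cite{CF20}. The Beurling--Deny criterion on standard forms goes back to \cite{Ci97}. We do not use the Markov property of \cite{CTT17}.

In Section \ref{sec:prelim}, we fix the setting and recall the modular theory of null translations. In Section \ref{sec:standard}, we realize the standard forms of all the Jones extensions on one Hilbert space and prove the Beurling--Deny inequality. In Section \ref{sec:discrete}, we prove Theorem \ref{thm:main}, and in Section \ref{sec:groups} Theorem \ref{thm:groups}. In Section \ref{sec:ex}, we give examples and state what remains open.

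\section{Inclusions of local nets}\label{sec:prelim}

\subsection{Nets and subnets}\label{sec:nets}

We work on Minkowski space of dimension $d\geq3$. The letter $O$ denotes a double cone, and a prime on a region denotes its causal complement. Hilbert spaces are separable, and inner products are linear in the second variable.

\begin{defi}
A \textbf{local net} is an isotonous family $O\mapsto\B(O)$ of von Neumann algebras on a Hilbert space $\Hil\neq\CC$, commuting at spacelike distance and covariant under a positive energy representation $U$ of the connected Poincar\'e group. There is a $U$-invariant unit vector $\Omega$, which spans the translation invariant vectors and is cyclic for every $\B(O)$. For a wedge $W$ we put $\B(W):=\bigvee_{O\subset W}\B(O)$.
\end{defi}

We write $\omega:=(\Omega,\cdot\,\Omega)$. Throughout, $\B$ has the \textbf{Bisognano--Wichmann property}: the modular group of $(\B(W),\Omega)$ is given by the boosts of $W$, as in \eqref{eq:BW} below. It follows that $\B(W)'=\B(W')$ and that $\B(W)$ is a type III factor. We also assume Haag duality, $\B(O)=\bigcap_{W\supset O}\B(W)$. This can be arranged by passing to the dual net, which has the same wedge algebras.

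\begin{defi}
A \textbf{subnet} is an isotonous covariant family of von Neumann algebras $\A(O)\subset\B(O)$. We define $\A(W)$ as above and assume, again after passing to the dual net, that $\A(O)=\bigcap_{W\supset O}\A(W)$. Let $\fA:=\bigcup_O\A(O)$. The subnet is \textbf{full} if $U(g)\in\fA''$ for every Poincar\'e transformation $g$.
\end{defi}

Let $e$ be the projection onto $\Hil_\A:=\overline{\fA\Omega}$. By the Reeh--Schlieder argument $\Hil_\A=\overline{\A(W)\Omega}$. By Takesaki's theorem there is a normal faithful conditional expectation $E_W\colon\B(W)\to\A(W)$ with $E_W(x)\Omega=ex\Omega$, and $\A(W)=\B(W)\cap\{e\}'$. The algebra $\A(W)$ is a factor, since the modular group is ergodic. The Jones extension is
\begin{equation}\label{eq:jones}
\hB(W):=\B(W)\vee\{e\}=\A(W')'.
\end{equation}
Let $\widehat E_W\colon\hB(W)\to\B(W)$ be the dual operator-valued weight \cite{Ko86}. The subfactor $\A(W)\subset\B(W)$ is \textbf{irreducible} if $\A(W)'\cap\B(W)=\CC$. It is \textbf{discrete} if $\widehat E_W$ is semifinite on $\A(W)'\cap\hB(W)$ \cite{ILP98}.

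We also need algebras that are intersections of wedge algebras.

\begin{defi}
A \textbf{configuration} is a connected family $X$ of wedges whose intersection contains a double cone. We put $\B(X):=\bigcap_{W\in X}\B(W)$. We write $X_1\preceq X_2$ if every wedge of $X_2$ contains a wedge of $X_1$, in which case $\B(X_1)\subset\B(X_2)$.
\end{defi}

A single wedge is a configuration, and we identify $O$ with the configuration of all wedges containing it. If two wedges are close to each other, their causal complements intersect, so $\Omega$ is separating for the algebra they generate. Thus their expectations agree on the intersection of their algebras. By connectedness, all $E_W$ with $W\in X$ restrict to one expectation of $\B(X)$ onto $\B(X)\cap\{e\}'$. We denote all these expectations by $E$.

\subsection{Null coordinates}\label{sec:null}

Put $u=x^1+x^0$, $v=x^1-x^0$, $y=x^2$, and fix $W:=\{u>0,\ v>0\}$. The remaining coordinates, if any, play no role. Let $\tau_+(b)$ and $\tau_-(b)$ be the translations by $b$ of $u$ and of $v$. The boosts and the null rotations are
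\[
\lambda_t(u,v,y):=(e^tu,e^{-t}v,y),\qquad \nu_a(u,v,y):=(u+2ay-a^2v,\ v,\ y-av).
\]
The $\nu_a$ commute with $\tau_+$. Moreover $\lambda_t\tau_\pm(b)\lambda_{-t}=\tau_\pm(e^{\pm t}b)$ and $\lambda_t\nu_a\lambda_{-t}=\nu_{e^ta}$. The Bisognano--Wichmann property reads
\begin{equation}\label{eq:BW}
\Delta_{\B(W),\Omega}^{it}=U(\lambda_{-2\pi t}).
\end{equation}

For a unitary representation $V$ of the Poincar\'e group we write
\[
V(\tau_+(b))=e^{ibP_+},\qquad V(\tau_-(b))=e^{-ibP_-},\qquad V(\nu_a)=e^{iaL},
\]
and $e^{-itP_y}$ for the translations of $y$. Positivity of the energy gives $P_\pm\geq0$ and $4P_+P_-\geq P_y^2$. In this case the following hold.
\begin{itemize}
\item $\ker P_+$ is the space of translation invariant vectors. Indeed, a light ray with the origin removed has uncountably many disjoint images under rotations, so its spectral projection vanishes.
\item $P_+$ has Lebesgue spectrum on $(\ker P_+)^\perp$, and every eigenvector of the boosts lies in $\ker P_+$. Both facts hold because the boosts rescale $P_+$.
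\end{itemize}

\subsection{Half-sided inclusions}

Let $\Delta$ be positive and nonsingular, and let $G$ be selfadjoint with
\begin{equation}\label{eq:axb}
\Delta^{it}G\Delta^{-it}=e^{-2\pi t}G.
\end{equation}
If $G\geq0$, the function $t\mapsto\exp(ie^{-2\pi t}G)$ has a bounded analytic extension to the strip $-\frac12\leq\operatorname{Im}t\leq0$. Therefore
\begin{equation}\label{eq:cont}
\Delta^{1/2}e^{iG}\supset e^{-iG}\Delta^{1/2},\qquad \Delta^{1/4}e^{iG}\supset e^{-G}\Delta^{1/4},
\end{equation}
cf.\ \cite[Sec.\ 2]{BCL98}. We use two theorems on a standard real subspace $H$ with modular data $\Delta,J$; see \cite[Ch.\ 2]{Lo08}.
\begin{itemize}
\item \emph{Borchers' theorem and its converse.} Suppose $e^{ibG}H\subset H$ for $b\geq0$. Then $G\geq0$ if and only if \eqref{eq:axb} holds, and in this case $JGJ=G$.
\item \emph{Wiesbrock's theorem.} Suppose $H_1\subset H$ is standard and $\Delta^{-it}H_1\subset H_1$ for $t\geq0$. Then $H_1=e^{iG}H$ for some $G\geq0$ satisfying \eqref{eq:axb}.
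\end{itemize}
There are mirror versions of \eqref{eq:cont} and of Borchers' theorem, with $e^{2\pi t}$ in \eqref{eq:axb} and $e^{-iG}$ in place of $e^{iG}$. These apply to $P_-$.

For standard subspaces $H_1\subset H_2$ one has $\Delta_2\leq\Delta_1$ as forms. By operator monotonicity of the square root, there is a contraction $C(H_2,H_1)$ such that
\[
C(H_2,H_1)\,\Delta_1^{1/4}\eta=\Delta_2^{1/4}\eta,\qquad \eta\in H_1+iH_1 .
\]
These \textbf{comparison operators} are multiplicative along chains of inclusions. By \eqref{eq:cont}, in the situation of Wiesbrock's theorem
\begin{equation}\label{eq:Chs}
C(H,e^{iG}H)=e^{-G}e^{-iG}.
\end{equation}

\section{The standard form of the Jones extension}\label{sec:standard}

\subsection{A common Hilbert space}

For a configuration $X$, let $\hB(X):=\B(X)\vee\{e\}$ be the Jones extension, with normal semifinite faithful weight $\psi_X:=\omega\circ\widehat E$. We recall from \cite{Ko86} and \cite[Sec.\ 2]{ILP98} that
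\[
\psi_X(xez)=\omega(xz),\qquad \sigma^{\psi_X}_t(xez)=\sigma^\omega_t(x)\,e\,\sigma_t^\omega(z),\qquad x,z\in\B(X).
\]
The $*$-algebra $\fM(X):=\operatorname{span}\B(X)e\B(X)$ is weakly dense in $\hB(X)$ and invariant under the modular group. It gives a left Hilbert algebra with the same modular data as $\psi_X$. The GNS space $\K_X$ is the completion of $\B(X)\otimes\Hil$ with respect to
\[
(x\otimes\xi,\ x'\otimes\xi'):=(\xi,E(x^*x')\xi'),
\]
and the GNS map is $\Lambda(xez)=x\otimes z\Omega$.

\begin{lem}
If $X_1\preceq X_2$, the natural isometry $\K_{X_1}\to\K_{X_2}$ is onto.
\end{lem}

\begin{proof}
For $x,z\in\B(X_1)$, the operator $xez$ maps $x'\otimes\xi\in\K_{X_2}$ to $x\otimes E(zx')\xi\in\K_{X_1}$. The unit belongs to the $\sigma$-weak closure of $\fM(X_1)$, and $\hB(X_2)$ acts normally on $\K_{X_2}$.
\end{proof}

The spaces $\K_O$ are thus all identified with one Hilbert space $\K$. We identify $\K_X$ with $\K$ through any double cone contained in all wedges of $X$. The choice is irrelevant, because the double cones in a wedge form a directed set. For $X_1\preceq X_2$, the maps $\Lambda$ agree on $\fM(X_1)$, and the two actions of $\hB(X_1)$ on $\K$ agree. The formula
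\[
V(g)(x\otimes\xi):=U(g)xU(g)^*\otimes U(g)\xi
\]
defines a continuous unitary representation of the Poincar\'e group on $\K$.

Let $H(X)\subset\K$ be the closure of $\{\Lambda(x):x=x^*\in\fM(X)\}$. It is a standard subspace, whose modular data $\Delta_X,J_X$ are those of $\psi_X$. The natural cone is
\begin{equation}\label{eq:cone}
\cP_X=\overline{\{\Delta_X^{1/4}\Lambda(xx^*):x\in\fM(X)\}},
\end{equation}
see \cite[Sec.\ IX.1]{Ta03}. For $X_1\preceq X_2$ we have $H(X_1)\subset H(X_2)$, and we write $C(X_2,X_1)$ for the comparison operator. We abbreviate $\Delta:=\Delta_W$, $J:=J_W$ and $\psi:=\psi_W$.

\begin{prop}\label{prop:K}
\begin{enumerate}
\item $V(g)H(X)=H(gX)$ and $\Delta^{it}=V(\lambda_{-2\pi t})$.
\item $V$ has positive energy.
\item The isometry $x\Omega\mapsto x\otimes\Omega$ embeds $\Hil$ in $\K$. It intertwines $U$ with $V$, the actions of each $\hB(X)$, and the modular group of $(\B(X),\Omega)$ with $\Delta_X^{it}$.
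\item If $X_1\preceq X_2$ and $\tau_+(b)X_i\preceq X_i$ for $b\geq0$, $i=1,2$, then $C(X_2,X_1)$ commutes with $P_+$.
\end{enumerate}
\end{prop}

\begin{proof}
Statements (1) and (3) follow from the definitions and \eqref{eq:BW}. Since $V(\tau_\pm(b))H(W)\subset H(W)$ for $b\geq0$, the converse of Borchers' theorem gives $P_\pm\geq0$. Lorentz covariance then gives (2). For (4), Borchers' theorem and \eqref{eq:cont} show that $\Delta_{X_i}^{1/4}e^{ibP_+}\eta=e^{-bP_+}\Delta_{X_i}^{1/4}\eta$ for $b\geq 0$ and $\eta\in H(X_1)+iH(X_1)$. Hence $C(X_2,X_1)$ commutes with $e^{-bP_+}$.
\end{proof}

From now on we regard $\Hil$ as a subspace of $\K$.

\subsection{A Beurling--Deny inequality}

Every normal positive functional $\varphi$ on $\hB(X)$ is induced by a unique vector $\varphi^{1/2}\in\cP_X$, and
\begin{equation}\label{eq:PS}
\|\varphi_1^{1/2}-\varphi_2^{1/2}\|^2\leq\|\varphi_1-\varphi_2\|,
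\end{equation}
see \cite[Sec.\ IX.1]{Ta03}. We write $\omega_\xi$ for the vector functional of $\xi$.

\begin{lem}\label{lem:BD}
Let $X_1\preceq X_2$ and $C:=C(X_2,X_1)$. Then $C^*\cP_{X_2}\subset\cP_{X_1}$. Let $\xi_1,\xi_2,\ldots\in\K$ satisfy $\sum_i\|\xi_i\|^2=1$, let $\varphi:=\sum_i\omega_{\xi_i}$ on $\hB(X_2)$, and let $\zeta:=\varphi^{1/2}$. Then
\[
1-\|C^*\zeta\|^2\leq2\Big(1-\sum_i\|C^*\xi_i\|^2\Big).
\]
\end{lem}

\begin{proof}
By \eqref{eq:cone}, $C$ maps $\cP_{X_1}$ into $\cP_{X_2}$. The cones are self-dual, so $C^*$ maps $\cP_{X_2}$ into $\cP_{X_1}$.

The same holds after tensoring both algebras with the bounded operators on $\ell^2(\{0,1,2,\dots\})$, equipped with the trace and with matrix units $f_{ij}$. Thus $T:=CC^*\otimes1$ preserves the natural cone of the amplification of $\hB(X_2)$, and so it commutes with the modular conjugation. The vector
\[
\Xi:=\sum_{i\geq1}\big(\xi_i\otimes f_{0i}+J_{X_2}\xi_i\otimes f_{i0}\big)
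\]
is fixed by that conjugation. Hence $\Xi=\Xi_+-\Xi_-$, with $\Xi_\pm$ in the cone and with orthogonal supports. The vector $|\Xi|:=\Xi_++\Xi_-$ induces the same functional as $\Xi$. This functional is block diagonal for the partition $\{0\}\cup\{1,2,\dots\}$, and its first block is $\varphi$. So the $f_{00}$ entry of $|\Xi|$ is $\zeta$. Since $(\Xi_+,T\Xi_-)\geq0$ and $0\leq T\leq1$, we get
\[
(\zeta,(1-CC^*)\zeta)\leq(|\Xi|,(1-T)|\Xi|)\leq(\Xi,(1-T)\Xi)=2\sum_i(\xi_i,(1-CC^*)\xi_i).\qedhere
\]
\end{proof}

\section{Discreteness of full subnets}\label{sec:discrete}

Until Theorem \ref{thm:main} we assume that $\A$ is full. For a unit vector $\xi\in\Hil$ and $b\geq0$, we put
\[
\xi_b:=U(\tau_+(-b))\xi,\qquad \varphi_b:=\omega_{\xi_b}|_{\hB(W)},\qquad \zeta_b:=\varphi_b^{1/2}\in\cP_W .
\]
All limits in $b$ are taken as $b\to\infty$.

\subsection{Extraction of null energy}

Let $\cR:=\bigvee_{b}\A(\tau_+(b)W')$ be the algebra of $\A$ in the half-space $\{v<0\}$, acting on $\Hil$. By \eqref{eq:jones},
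\begin{equation}\label{eq:tail}
\cR'=\bigcap_b\hB(\tau_+(b)W).
\end{equation}
For $\delta>0$, let $p_\delta$ be the spectral projection of $P_+$ on $\Hil$ for the interval $[0,\delta)$.

\begin{lem}\label{lem:half}
The projection $p_\delta$ belongs to $\cR$ and has central support $1$ in $\cR$.
\end{lem}

\begin{proof}
Let $\mathcal L$ be the largest closed $\cR$-invariant subspace of $(1-p_\delta)\Hil$. We first show that $\mathcal L=0$.

The algebras $\cR_s:=\Ad U(\tau_-(s))(\cR)$ increase with $s$ and generate $\fA''$. For $s\geq0$, the subspace $U(\tau_-(s))\mathcal L$ is invariant under $\cR_s\supset\cR$ and lies in $(1-p_\delta)\Hil$. So it is contained in $\mathcal L$. Since $P_-\geq0$, analytic continuation gives $U(\tau_-(s))\mathcal L=\mathcal L$ for all $s\in\RR$. Thus $\mathcal L$ is invariant under every $\cR_s$, hence under $\fA''$. By fullness it is invariant under the boosts. Then $P_+\geq e^t\delta$ on $\mathcal L$ for all $t$, and $\mathcal L=0$.

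The group $\Ad U(\tau_+(b))$ acts by automorphisms of $\cR'$. Suppose $x\in\cR'$ has Arveson spectrum in $[\delta,\infty)$. Then $\overline{x\Hil}$ is $\cR$-invariant and contained in $(1-p_\delta)\Hil$, so $x=0$. This holds for all $\delta>0$, and the spectrum of the action is symmetric. So the action on $\cR'$ is trivial, and $p_\delta\in\cR$. If $z$ is its central support, then $(1-z)\Hil\subset\mathcal L=0$.
\end{proof}

\begin{prop}\label{prop:plus}
$\|e^{-cP_+}\zeta_b-\zeta_b\|\to0$ for every $c>0$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:half} there are partial isometries $w_i\in\cR$ with $w_i=p_\delta w_i$ and $\sum_iw_i^*w_i=1$. The normal functional $\omega_\xi-\sum_i\omega_{w_i\xi}$ vanishes on $\cR'$. By \eqref{eq:tail} and weak compactness of the unit ball, its norm on $\hB(\tau_+(b)W)$ tends to zero.

Let $\zeta_b'\in\cP_W$ induce the state given by the vectors $U(\tau_+(-b))w_i\xi$. By \eqref{eq:PS}, $\|\zeta_b-\zeta_b'\|\to0$. Apply Lemma \ref{lem:BD} to $\tau_+(c)W\preceq W$. By \eqref{eq:Chs} it gives
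\[
1-\|e^{-cP_+}\zeta_b'\|^2\leq2(1-e^{-2c\delta}).
\]
As $\delta$ is arbitrary, $\|e^{-cP_+}\zeta_b\|\to1$. This is equivalent to the claim.
\end{proof}

\subsection{Parabolic regions}

For $a\in\RR$ and $R\in[0,\infty]$ we put
\[
W_a:=\tau_+(-a^2)\nu_aW=\{v>0,\ u>2ay-a^2(1-v)\},\qquad D_R:=\{W_a:|a|\leq R\}.
\]
Every $W_a$ contains the open set $\{0<v<1,\ u(1-v)>y^2\}$, so $D_R$ is a configuration. We have $D_0=W$, and we write $D:=D_\infty$. On the horizon $v=0$, the edges of the wedges $W_a$ are the tangents to the parabola $u=y^2$. The boosts act by
\begin{equation}\label{eq:boostW}
\lambda_tW_a=\tau_+(-e^ta^2)\,\nu_{e^ta}W .
\end{equation}
For $t\geq0$ this wedge is contained in $W_{e^ta}$, so $\lambda_tD_R\preceq D_R$. Wiesbrock's theorem gives operators $G_R\geq0$ on $\K$, satisfying \eqref{eq:axb}, such that
\[
H(D_R)=e^{iG_R}H(W),\qquad C(W,D_R)=e^{-G_R}e^{-iG_R}.
\]
Proposition \ref{prop:K}(4) applies to all these configurations and to their boosts.

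\begin{prop}\label{prop:parabola}
$\|C(W,D)^*\zeta_b\|\to1$.
\end{prop}

\begin{proof}
\emph{Step 1. For $R<\infty$ we have $\|e^{-G_R}\zeta_b\|\to1$.}

Let $\varepsilon=e^t<1$. Then $\lambda_tD\preceq W$ and $H(\lambda_tD)=e^{i\varepsilon G_\infty}H(W)$. Apply Lemma \ref{lem:BD} to this inclusion and to the vector $\xi_b$. Since $G_\infty$ commutes with $P_+$, we get
\begin{equation}\label{eq:eps}
1-\|e^{-\varepsilon G_\infty}\zeta_b\|^2\leq2\big(1-\|e^{-\varepsilon G_\infty}\xi\|^2\big).
\end{equation}
Let $c:=R^2/\varepsilon$. By \eqref{eq:boostW}, for $|a|\leq R$,
\[
\tau_+(c)\lambda_tW_{a/\varepsilon}=\tau_+(c-a^2/\varepsilon)\nu_aW\subset W_a .
\]
Hence $X:=\tau_+(c)\lambda_tD\preceq D_R$, and $C(W,X)=C(W,D_R)\,C(D_R,X)$. Factoring instead through $\tau_+(c)W$, we see that $C(W,X)$ is $e^{-cP_+}e^{-\varepsilon G_\infty}$ times a unitary on the right. Therefore
\[
\|e^{-G_R}\zeta_b\|\geq\|e^{-\varepsilon G_\infty}e^{-cP_+}\zeta_b\|.
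\]
Step 1 follows from Proposition \ref{prop:plus} and \eqref{eq:eps}, letting first $b\to\infty$ and then $\varepsilon\to0$.

\smallskip
\emph{Step 2. We have $\|C(D_R,D)^*\xi\|\to1$ as $R\to\infty$.}

The algebras $\B(D_R)$ decrease to $\B(D)$, and $\Omega$ is cyclic and separating for all of them. So their modular operators converge in the strong resolvent sense, cf.\ \cite{DDFL87}. For $x\in\B(D)$, the norms $\|\Delta_{D_R}^{1/2}x\Omega\|=\|x^*\Omega\|$ do not depend on $R$. Hence $\Delta_{D_R}^{1/4}x\Omega\to\Delta_D^{1/4}x\Omega$. By Proposition \ref{prop:K}(3), this means that $C(D_R,D)\to1$ strongly on $\Hil$. Thus $(\xi,C(D_R,D)\xi)\to1$, which proves Step 2.

\smallskip
\emph{Step 3.} Fix $R<\infty$ and let
\[
\eta_b:=C(W,D_R)^*\zeta_b=e^{iG_R}e^{-G_R}\zeta_b .
\]
By Lemma \ref{lem:BD}, $\eta_b\in\cP_{D_R}$. By Step 1, $\|\eta_b-\zeta_b\|\to0$. Let $\zeta_b^R\in\cP_{D_R}$ induce the restriction of $\varphi_b$ to $\hB(D_R)$. Since $\zeta_b$ induces the same state, \eqref{eq:PS} gives $\|\eta_b-\zeta_b^R\|\to0$. Lemma \ref{lem:BD} for $D\preceq D_R$ and the vector $\xi_b$, with Proposition \ref{prop:K}(4), gives
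\[
1-\|C(D_R,D)^*\zeta_b^R\|^2\leq2\big(1-\|C(D_R,D)^*\xi\|^2\big).
\]
Finally $C(W,D)^*\zeta_b=C(D_R,D)^*\eta_b$. We let $b\to\infty$, then $R\to\infty$, and use Step 2.
\end{proof}

\subsection{An uncertainty relation}

Let $P_0$ be the projection of $\K$ onto $\ker P_+$, and let $\K_0:=(1-P_0)\K$. On $\K_0$ we define
\[
Y:=\frac{L}{2P_+},\qquad \mathsf q:=YP_+^{1/2},\qquad \mathsf p:=P_yP_+^{-1/2}.
\]
The operator $Y$ commutes with $P_+$ and with the boosts. The null rotations and the translations of $y$ and $u$ form a Heisenberg group:
\[
e^{iaL}e^{-itP_y}e^{-iaL}=e^{-itP_y}e^{2iatP_+}.
\]
Hence $\mathsf q$ and $\mathsf p$ satisfy the Weyl relations, and by the Stone--von Neumann theorem they form a multiple of the Schr\"odinger pair. The spectrum condition gives $\mathsf p^2\leq4P_-$.

Let $F(s):=\max_{k\in\mathbb Z}(2ks-k^2)$, so that $F(s)\geq\max(0,s^2-\frac14)$. Let $G$ be the operator equal to $F(Y)P_+$ on $\K_0$ and to $0$ on $\ker P_+$. It is positive and satisfies \eqref{eq:axb}.

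\begin{lem}\label{lem:dom}
$\|C(W,D)^*\zeta\|\leq\|e^{-G}\zeta\|$ for every $\zeta\in\K$.
\end{lem}

\begin{proof}
For $k\in\mathbb Z$, let $\pi_k$ be the spectral projection of $Y$ for $[k-\frac12,k+\frac12)$, with $P_0$ added to $\pi_0$. These projections sum to $1$ and commute with $\Delta$, $L$ and $P_+$. On $\pi_k\K$ we have $G=kL-k^2P_+$. So on $\pi_k\K$ the operator $\Delta_{W_k}$ coincides with $e^{iG}\Delta e^{-iG}$.

Let $\eta\in H(D)+iH(D)$. It lies in the domain of every $\Delta_{W_k}^{1/2}$, hence $e^{-iG}\pi_k\eta$ lies in the domain of $\Delta^{1/2}$. By \eqref{eq:cont},
\[
\|\Delta^{1/2}e^{-iG}\pi_k\eta\|=\|\Delta^{1/2}\pi_k\eta\|.
\]
Summing the squares over $k$, we find that $e^{-iG}\eta$ is in the domain of $\Delta^{1/2}$, and that
\[
\|\Delta^{1/2}e^{-iG}\eta\|=\|\Delta^{1/2}\eta\|=\|\Delta_D^{1/2}\eta\|.
\]
Thus $e^{iG}\Delta e^{-iG}\leq\Delta_D$ as forms. By operator monotonicity, $\|\Delta^{1/4}e^{-iG}\eta\|\leq\|\Delta_D^{1/4}\eta\|$. On the other hand $\Delta^{1/4}\eta=e^{-G}\Delta^{1/4}e^{-iG}\eta$ by \eqref{eq:cont}. So $C(W,D)=e^{-G}C'$ for a contraction $C'$.
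\end{proof}

\begin{prop}\label{prop:vacuum}
Let $q\in\fA'$ be a nonzero projection. There are a unit vector $\xi\in q\Hil$ and $b\geq0$ such that $P_0\zeta_b\neq0$.
\end{prop}

\begin{proof}
Let $\vartheta:=\|e^{-\mathsf q^2}e^{-\mathsf p^2/4}\|$. On $L^2(\RR)$ this product is compact, and $e^{-\mathsf p^2/4}$ has no fixed vector, so $\vartheta<1$. Choose $\varepsilon>0$ with $\sqrt{2\varepsilon}<1-\vartheta$. By fullness $q\Hil$ is invariant under the boosts, which rescale $P_-$. So it contains a unit vector $\xi$ with $1-\|e^{-P_-}\xi\|^2\leq\varepsilon$.

Suppose that $\zeta_b\in\K_0$ for all $b$. Lemma \ref{lem:BD} for $\tau_-(1)W\preceq W$ gives $1-\|e^{-P_-}\zeta_b\|^2\leq2\varepsilon$. The operators $\mathsf p$ and $P_-$ commute and $\mathsf p^2\leq4P_-$, hence
\[
\|\zeta_b-e^{-\mathsf p^2/4}\zeta_b\|\leq\sqrt{2\varepsilon}.
\]
By Proposition \ref{prop:parabola} and Lemma \ref{lem:dom}, $\|e^{-G}\zeta_b\|\to1$. The operators $\mathsf q$, $G$ and $P_+$ commute and $\mathsf q^2\leq G+P_+/4$. With Proposition \ref{prop:plus} this gives
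\[
\|\zeta_b-e^{-\mathsf q^2}\zeta_b\|\to0 .
\]
Therefore $\vartheta\geq\limsup\|e^{-\mathsf q^2}e^{-\mathsf p^2/4}\zeta_b\|\geq1-\sqrt{2\varepsilon}$, a contradiction.
\end{proof}

\subsection{Sectors of finite index}

By \eqref{eq:jones} we have $\fA'\subset\hB(W)$. The modular group of $\psi$ is $\Ad U(\lambda_{-2\pi t})$, so by fullness $\fA'$ lies in the centralizer of $\psi$.

\begin{prop}\label{prop:finite}
Every nonzero projection $q\in\fA'$ dominates a nonzero projection $q_0\in\fA'$ with $\psi(q_0)<\infty$.
\end{prop}

\begin{proof}
Take $\xi$ and $b$ as in Proposition \ref{prop:vacuum}. The support of $\varphi_b$ lies under $q$, so $\zeta_b=qJqJ\zeta_b$. On $\K$, the operator $q$ commutes with $V(\tau_+(s))$ by covariance, and $J$ commutes with $P_+$. So $qJqJ$ commutes with $P_0$, and $qJqJP_0\neq0$. Choose $x=x^*\in\fM(W)$ with $qJqJP_0\Lambda(x)\neq0$.

Let $x_s:=\Ad U(\tau_+(s))(x)\in\fM(W)$ for $s\geq0$, and let $x_\infty$ be a $\sigma$-weak limit point of $x_s$ as $s\to\infty$. By the Riemann--Lebesgue lemma, $\Lambda(x_s)=e^{isP_+}\Lambda(x)$ tends weakly to $P_0\Lambda(x)$. The GNS map is closed, so $\psi(x_\infty^2)<\infty$ and $\Lambda(x_\infty)=P_0\Lambda(x)$.

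Let $g$ be a translation with $gW\subset W$. The same argument gives
\[
\Lambda(U(g)x_\infty U(g)^*)=V(g)P_0\Lambda(x)=\Lambda(x_\infty).
\]
Hence $x_\infty$ commutes with $U(g)$, and so with all translations. It also commutes with $\A(W')$. Therefore $x_\infty\in\fA'$.

The selfadjoint operator $qx_\infty q\in\fA'$ satisfies $\Lambda(qx_\infty q)=qJqJ\Lambda(x_\infty)\neq0$. For $q_0$ we take the spectral projection of $|qx_\infty q|$ for $[\delta,\infty)$, with $\delta>0$ small.
\end{proof}

\begin{lem}\label{lem:index}
Let $q\in\fA'$ be a nonzero projection with $\psi(q)<\infty$. Then $\A(W)q\subset q\hB(W)q$ has index at most $\psi(q)^2$.
\end{lem}

\begin{proof}
Let $T:=E_W\circ\widehat E_W$, an operator-valued weight from $\hB(W)$ to $\A(W)$. Its Kosaki dual $T^{-1}$ maps $\A(W)'=\hB(W')$ to $\hB(W)'=\A(W')$. By the definition of $\widehat E$ it equals $E_{W'}\circ\widehat E_{W'}$. Since $\A(W)$ and $\A(W')$ are factors and $q$ commutes with both, $T(q)=\psi_W(q)1$ and $T^{-1}(q)=\psi_{W'}(q)1$.

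A rotation by $\pi$ maps $W$ to $W'$ and commutes with $q$, so $\psi_{W'}(q)=\psi_W(q)$. By the local index formula \cite{Ko86}, \cite[Sec.\ 2]{ILP98}, the expectation $x\mapsto T(x)q/\psi(q)$ has index $T(q)T^{-1}(q)=\psi(q)^2$.
\end{proof}

\begin{thm}\label{thm:main}
Let $\A\subset\B$ be an inclusion of local nets in dimension $d\geq3$, and let $W$ be a wedge. The following are equivalent:
\begin{enumerate}
\item $\A$ is full;
\item $\A(W)\subset\B(W)$ is an irreducible discrete subfactor;
\item the representation of $\A$ on $\Hil$ is a direct sum of irreducible DHR representations with finite statistics, each with finite multiplicity.
\end{enumerate}
\end{thm}

\begin{proof}
(1)$\Rightarrow$(2). Let $\mathcal C:=\A(W)'\cap\hB(W)$, which contains $\fA'$. By Proposition \ref{prop:finite}, $1=\sum_jq_j$ with projections $q_j\in\fA'$ such that $\psi(q_j)<\infty$. We may take $q_0=e$, since $\psi(e)=1$. By Lemma \ref{lem:index}, $q_j\mathcal Cq_k$ is finite-dimensional for all $j,k$. It is also invariant under the boosts.

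Let $x\in\A(W)'\cap\B(W)$. The vector $q_jx\Omega$ lies in the finite-dimensional boost invariant space $q_j\mathcal Ce\Omega$. By Section \ref{sec:null} it is a multiple of $\Omega$. So $x\Omega\in\CC\Omega$, and the subfactor is irreducible. Consequently $\widehat E_W(q_j)=\psi(q_j)1$ is finite, and $\widehat E_W$ is semifinite on $\mathcal C$.

(1)$\Rightarrow$(3). The algebras $q_j\fA'q_j$ are finite-dimensional, so we may take the $q_j$ minimal in $\fA'$. By (2) and \cite[Sec.\ 3]{ILP98}, $\mathcal C$ is a direct sum of finite matrix algebras. The same then holds for $\fA'$, so the multiplicities are finite.

The operators $xe$, $x\in\B(O)$, intertwine the actions of $\A(O')$ on $\Hil_\A$ and on $\Hil$, and their ranges span a dense subspace. By the Borchers property \cite{Bo67}, each $q_j\Hil$ is equivalent to the vacuum representation on the causal complement of any slightly larger double cone. The net $\A$ is Haag dual on $\Hil_\A$, so $q_j\Hil$ is equivalent to a DHR endomorphism $\rho$ localized in a double cone inside $W$.

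By Lemma \ref{lem:index}, $\rho(\A(W))\subset\A(W)$ has finite index $I$. This implies finite statistics, as in \cite{Lo89}. Indeed, $\rho^n(\A(W))'\cap\A(W)$ has dimension at most $I^n$. If the statistics were infinite, it would contain a copy of the group algebra of the $n$-th symmetric group \cite{DHR71}, whose dimension is $n!$.

(2)$\Rightarrow$(1) and (3)$\Rightarrow$(1). In both cases $\fA'$ is a direct sum of finite matrix algebras. The connected Poincar\'e group acts on it continuously by $\Ad U$, so it preserves each summand. For $d\geq3$ this group has no nontrivial continuous homomorphism into a compact Lie group. Hence $U$ commutes with $\fA'$.
\end{proof}

\section{Compact groups and double coset hypergroups}\label{sec:groups}

Let $\A\subset\B$ be full. Let $\mathcal T$ be the category of DHR endomorphisms of $\A$ generated by the irreducible subrepresentations of $\Hil$ and their conjugates. Its objects are covariant and have finite statistics \cite{DHR71,DHR74}. For $\rho\in\mathcal T$, the space of \textbf{charged fields} is
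\[
\mathsf H_\rho:=\Big\{\chi\in\bigcup_O\B(O):\ \chi a=\rho(a)\chi\ \text{ for all }a\in\fA\Big\}.
\]

\begin{lem}\label{lem:fields}
The map $\chi\mapsto\chi^*e$ is an antilinear bijection from $\mathsf H_\rho$ onto the space of intertwiners from $\rho$ to $\Hil$. If $\rho$ is localized in $O$, then $\mathsf H_\rho\subset\B(O)$.
\end{lem}

\begin{proof}
The map is injective because $\Omega$ is separating. Let $w\colon\Hil_\A\to\Hil$ be an intertwiner, extended by zero on $\Hil_\A^\perp$, and let $W_1\supset O$ be a wedge. Then $w$ commutes with $\A(W_1')$, so $w\in\hB(W_1)$. The operator $ww^*$ lies in a finite-dimensional ideal of $\fA'$, so $\widehat E_{W_1}(ww^*)$ is finite.

The push-down lemma \cite[Sec.\ 2]{ILP98} gives $\chi\in\B(W_1)$ with $w^*=e\chi$. Since $\chi^*\Omega=w\Omega$, the operator $\chi$ does not depend on $W_1$, by the argument used for $E$ in Section \ref{sec:nets}. So $\chi\in\B(O)$. For $a\in\fA$ we have $e\chi a=e\rho(a)\chi$, and the separating property gives $\chi a=\rho(a)\chi$.
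\end{proof}

\begin{thm}\label{thm:groups}
Let $\A\subset\B$ be full and $d\geq3$. There are a local net $\F$, a compact metrizable group $G$ of internal symmetries of $\F$ and a closed subgroup $H\subset G$ such that $\A\subset\B$ is isomorphic to $\F^G\subset\F^H$. The hypergroup of $\A(W)\subset\B(W)$ is $G\CS H$.
\end{thm}

\begin{proof}
By irreducibility, $\mathsf H_\rho$ is a finite-dimensional Hilbert space with inner product $\chi^*\chi'$. Intertwiners act on these spaces by left multiplication. The product gives natural associative isometries $\mathsf H_\rho\otimes\mathsf H_\sigma\to\mathsf H_{\rho\sigma}$, and $\mathsf H_\rho^*\mathsf H_{\rho\sigma}\subset\mathsf H_\sigma$. Thus $\rho\mapsto\mathsf H_\rho$ is a quasitensor functor in the sense of \cite{PR08}.

Transporting $\rho$ and $\sigma$ to spacelike double cones and using the locality of $\B$, we get
\begin{equation}\label{eq:sym}
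\varepsilon_{\rho,\sigma}\,\chi\chi'=\chi'\chi,\qquad\chi\in\mathsf H_\rho,\ \chi'\in\mathsf H_\sigma,
\end{equation}
where $\varepsilon$ is the statistics operator. If $\rho$ is irreducible and $0\neq\chi\in\mathsf H_\rho$, then $\chi^n$ is nonzero and is fixed by all permutations, for every $n$. So $\rho$ is bosonic, and therefore so is all of $\mathcal T$.

The Doplicher--Roberts theorem \cite{DR90} provides a covariant Haag dual local net $\F$ and a compact group $G$, acting faithfully, with $\A=\F^G$. It also provides Hilbert spaces of isometries $\mathsf V_\rho$ in $\F$ which implement the $\rho\in\mathcal T$ and identify $\mathcal T$ with $\operatorname{Rep}(G)$. The group is metrizable because $\mathcal T$ has countably many irreducible objects.

By \cite{PR08}, a quasitensor functor on $\operatorname{Rep}(G)$ is the spectral functor of an ergodic action of $G$ on a unital $C^*$-algebra. By \eqref{eq:sym} this algebra is commutative, so it is $C(G/H)$ for a closed subgroup $H$. In other words, there are unitaries $j_\rho\colon\mathsf H_\rho\to\mathsf V_\rho^H$ which are natural and multiplicative.

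Let $r,\bar r$ solve the conjugate equations for $\rho$. Then $\chi^*=r^*(\chi^*\bar r)$, with $\chi^*\bar r\in\mathsf H_{\bar\rho}$. The maps $j$ preserve inner products and products, so $j_{\bar\rho}(\chi^*\bar r)=j_\rho(\chi)^*\bar r$. Hence $a\chi\mapsto a\,j_\rho(\chi)$ is a $*$-isomorphism from the span of the $\fA\mathsf H_\rho$ onto the span of the $\fA\mathsf V_\rho^H$. It preserves the vacuum state, which vanishes on $\fA\mathsf H_\rho$ and on $\fA\mathsf V_\rho^H$ for nontrivial irreducible $\rho$.

By Lemma \ref{lem:fields} and Theorem \ref{thm:main}, $\Omega$ is cyclic for the algebra generated by $\A(W)$ and the charged fields localized in $W$. This algebra is boost invariant, so it equals $\B(W)$ by Takesaki's theorem. Likewise $\F(W)^H$ is generated by $\A(W)$ and the spaces $\mathsf V_\rho^H$ localized in $W$. Thus the isomorphism is implemented by a unitary which carries $\B(W)$ onto $\F(W)^H$, for every wedge. By Haag duality it carries $\B(O)$ onto $\F(O)^H$.

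Finally, we check that $G$ acts minimally on $\F(W)$. If not, some spectral subspace of $\A(W)'\cap\F(W)$ gives a nontrivial irreducible $\rho\in\mathcal T$, localized in $W$, and a nonzero $a\in\A(W)$ with $ax=\rho(x)a$ for all $x\in\A(W)$. Such operators $a$ form a finite-dimensional space, because $\rho$ has finite index. The corresponding vectors $a\Omega$ span a finite-dimensional subspace which is invariant under the boosts of the representation $\rho$. So $\rho$ has a translation invariant vector and is the vacuum sector, a contradiction. The hypergroup of $\F(W)^G\subset\F(W)^H$ is therefore $G\CS H$, by \cite[Sec.\ 9.2]{BDG21}.
\end{proof}

\section{Examples and remarks}\label{sec:ex}

\begin{example}[The subnet of the stress-energy tensor]
Suppose that $\B$ has a stress-energy tensor which generates a subnet whose global algebra contains $U$. By Theorem \ref{thm:groups}, the dual net of this subnet is the fixed point net of a compact group acting on a local extension of $\B$. So in $d\geq3$ the stress-energy tensor generates, up to duality, all the neutral observables. The Virasoro subnet of a chiral theory behaves very differently.
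\end{example}

\begin{example}[Nets without sectors of finite statistics]
Suppose that the vacuum is the only DHR sector of $\B$ with finite statistics. A nontrivial irreducible representation of $H$ would give another one, so $H$ is trivial. Every full subnet is then $\B^G$ for a compact group $G$. Carpi and Conti \cite{CC01} reached this conclusion for subsystems with trivial coset, assuming the split property and excluding infinite statistics.
\end{example}

\begin{rmk}
The bound $d\geq3$ is sharp. Take a chiral net whose restriction to its Virasoro subnet contains a sector of infinite dimension \cite{Re94,Ca03}. The tensor product of two copies of this inclusion is a full inclusion on two-dimensional Minkowski space, for which Theorem \ref{thm:main}(3) fails. Our proof needs the transverse coordinate $y$, which enters the configurations $D_R$ and the pair $\mathsf q,\mathsf p$.
\end{rmk}

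\begin{rmk}
Two questions remain open. First, we do not know whether irreducibility alone implies fullness. By Theorem \ref{thm:main}, this is the same as asking whether it implies discreteness. Second, our argument excludes infinite statistics for the sectors of $\A$ which occur in a full local extension, and not for arbitrary DHR sectors. The extension is what provides local elements of finite weight, namely the operators $xez$ with $x,z\in\B(O)$. We do not know how to construct such elements from a DHR endomorphism alone.
\end{rmk}

\end{document}
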